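\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\R^n}
\newcommand{\no}[1]{\|#1\|}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\bl}{\bar l}
\newcommand{\be}{\bar e}
\newcommand{\by}{\bar y}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\title{The Problem of Two Sticks for General Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a family of directed unit segments in $(\Rn,\no\cdot)$ pairwise satisfy the ``two sticks condition,'' and let them all pass, away from their endpoints, through a ball of radius $\delta$. Caffarelli and Crandall showed that if the norm is ``geometrically convex,'' then the family lies in a flat strip of width $O(\delta)$. We determine what remains true without that hypothesis. For every norm whose unit sphere has no facet, the family lies in a bounded number of strips of width $O(\delta)$ whose sides are Lipschitz hypersurfaces of any prescribed small slope. The constants do not depend on the norm, and the absence of facets is necessary. For $n=3$ the strips can be taken flat. There are, however, $C^\infty$ strictly convex norms for which one flat strip does not suffice if $n=3$, and no bounded number of flat strips suffices if $n\ge4$. As an application, the classification of almost global solutions of the eikonal equation is extended to all strictly convex $C^1$ norms.
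\end{abstract}
\maketitle

\section{Introduction}

For a strictly convex norm, the rays of a distance function cannot cross. The ``problem of two sticks'' of Caffarelli and Crandall \cite{sticks} asks what happens when they nearly do. The question comes from their classification \cite{cc} of solutions of eikonal equations with a small singular set. The principal result of \cite{sticks} says that, for a certain class of norms, the rays through a ball of radius $\delta$ are squeezed between two parallel planes a distance $O(\delta)$ apart. We show that this is false for general smooth, strictly convex norms. Our main result, Theorem \ref{main}, is a form of it which holds for all of them, with constants independent of the norm.

Fix a norm $\no\cdot$ on $\Rn$, $n\ge2$, with dual norm $\no\cdot_*$. A \emph{stick} is a directed segment $l=[l_0,l_1]$ of length $\no{l_1-l_0}=1$. Its \emph{direction} is $e=l_1-l_0$, and $l_t:=l_0+te$. Two sticks $l,\bl$, with directions $e,\be$, satisfy the \emph{two sticks condition} if
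\begin{equation}\label{ts}
\no{l_1-\bl_0}\ge1\quad\text{and}\quad\no{\bl_1-l_0}\ge1.
\end{equation}
Let $0<\delta\le1$ and $0<\rho\le1/2$. A family of sticks which pairwise satisfy \eqref{ts} will be called a \emph{$(\delta,\rho)$-sheaf} if there is a point $x_0$ such that each member $l$ satisfies
\begin{equation}\label{sheaf}
\no{l_t-x_0}\le\delta\quad\text{for some }t\in[\rho,1-\rho].
\end{equation}
For $0\le\eps\le1/2$, an \emph{$\eps$-strip of width $W$} is a set
\begin{equation}\label{strip}
\{x\in\Rn:\ 0\le\ip{x,\nu}-f(x)\le W\},
\end{equation}
where $\no\nu_*=1$ and $f:\Rn\to\R$ is $\eps$-Lipschitz. When $\eps=0$ this is the region between two parallel hyperplanes, and we call the strip \emph{flat}.

Suppose that the norm is strictly convex, $C^1$ off the origin, ``geometrically convex'' and ``balanced.'' Under some smallness conditions, \cite[Corollary 5.3]{sticks} then provides $\nu$ with $\no\nu_*=1$ and
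\begin{equation}\label{old}
|\ip{l_1-\bl_1,\nu}|\le C\delta,\qquad|\ip{\be,\nu}|\le C\delta
\end{equation}
for the members $l$ of a sheaf. Here $\bl$ is a ``special stick'' singled out by a maximality condition, and $C$ depends on $\rho$ and the norm. In view of \eqref{sheaf}, and up to the value of $C$, \eqref{old} says exactly that the sheaf lies in one flat strip of width $C\delta$. In Section \ref{sgc} we prove \eqref{old} for these norms with an arbitrary $\bl$ and with no smallness conditions.

We then drop the hypotheses on the norm. Say that the norm \emph{has a facet} if it is linear on some nonempty open cone. A strictly convex norm has none. In Section \ref{smain} we prove that if there is no facet, then every $(\delta,\rho)$-sheaf is covered by
\[
\text{at most }(45/\eps)^{2n}\ \ \eps\text{-strips of width }51\,\delta/\rho,
\]
for each $0<\eps\le1/2$. This is false for every norm with a facet. It follows that the $\delta$-neighborhood of a sheaf has volume $O(\delta)$, just as if \eqref{old} held. In Section \ref{sthree} we show that for $n=3$ a bounded number of flat strips is enough.

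In \cite{cc} it is shown, for the Euclidean norm and for a class containing the $p$-norms, that a solution of $\no{Du}_*=1$ off a closed set of Hausdorff $1$-measure zero is affine or a cone function. In Section \ref{seik} we obtain this for every strictly convex $C^1$ norm, in every dimension.

The examples of Section \ref{sex} show that both of our departures from \eqref{old}, the use of several strips and their bending, are forced. For $n=3$ one flat strip is not enough, and for $n\ge4$ no bounded number of flat strips is enough. This remains so if the norm is required to be $C^\infty$ and strictly convex, and if $C\delta$ is replaced by any prescribed function tending to zero with $\delta$. We have not tried to optimize the number of strips or the numerical constants.

The closest work subsequent to \cite{sticks} that we know is \cite{gamma}, where Caffarelli and Crandall prove that geometric convexity, balance and a doubling condition are all equivalent. Thus one of the hypotheses of \eqref{old} is redundant, but the class of norms is unchanged. For general strictly convex norms, area estimates along rays are known from optimal transport; see Caravenna \cite{car}. These control the measure of a bundle of rays rather than its shape. In Section \ref{smain} we sort points by the approximate positions of two supporting functionals. This device is familiar from the study of singular sets of convex functions, as in Zaj\'\i\v cek \cite{zaj} and Alberti, Ambrosio and Cannarsa \cite{aac}. The new point is that \eqref{ts} supplies such functionals on a common scale, even when the norm is smooth. The examples for $n\ge4$ exploit the neighborliness of the moment curve (see Gale \cite{gale}).

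Apart from textbook facts and the five point lemma of \cite{es}, the proofs are self-contained.

\tableofcontents

\section{Two Sticks and Their Directions}\label{spre}

We write $B_r(x)$ for the open ball of the norm, and $B_r=B_r(0)$. A \emph{norming functional} of $x\ne0$ is a vector $p$ with $\no p_*=1$ and $\ip{x,p}=\no x$. If the norm is differentiable at $x$, the only one is $N(x):=D\no x$.

All of our estimates pass through the following relation.

\begin{definition}
Unit vectors $e,\be$ are \emph{$\eta$-adjacent} if there is a $y$ with
\begin{equation}\label{adj}
\no y\le\eta,\qquad\no{z+y}\ge1,\qquad\no{z-y}\ge1,\qquad\text{where }z=\tfrac12(e+\be).
\end{equation}
\end{definition}

The next lemma repackages observations from \cite[Sections 2 and 3]{sticks}.

\begin{lemma}\label{basic}
Let $l,\bl$ satisfy \eqref{ts}. Then
\begin{equation}\label{time}
\no{l_a-\bl_b}\ge|a-b|\quad\text{for }0\le a,b\le1.
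\end{equation}
If, moreover,
\begin{equation}\label{near}
\no{l_t-\bl_s}\le2\delta\quad\text{for some }t\in[\rho,1-\rho],\ s\in[0,1],
\end{equation}
then $m:=l_t-\bl_t$ satisfies $\no m\le4\delta$, and $e,\be$ are $\eta$-adjacent with $\eta=2\delta/\rho$.
\end{lemma}

\begin{proof}
We have $1\le\no{l_1-\bl_0}\le(1-a)+\no{l_a-\bl_b}+b$. This and its mirror image give \eqref{time}. Under \eqref{near} it follows that $|s-t|\le2\delta$, so $\no m\le4\delta$. Now \eqref{time} with $(a,b)=(t\pm\rho,t\mp\rho)$ reads $\no{m\pm\rho(e+\be)}\ge2\rho$, which is \eqref{adj} with $y=m/(2\rho)$.
\end{proof}

In particular, the directions of a $(\delta,\rho)$-sheaf are pairwise $2\delta/\rho$-adjacent. To return from directions to sticks we use the identity
\begin{equation}\label{ident}
l_a-\bl_b=m+(a-t)(e-\be)+(a-b)\be.
\end{equation}

\section{The Geometrically Convex Case}\label{sgc}

In this section the norm is strictly convex and $C^1$ off the origin. Following \cite{sticks}, put
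\[
h(x,y):=\no y-\ip{y,N(x)},\qquad\sigma(x,r):=\max_{\no y\le r}h(x,x+y),
\]
and call the norm \emph{geometrically convex} if, for some $\Lambda>2$,
\begin{equation}\label{gc}
\Lambda h(x,x+y)\le h(x,x+2y)\quad\text{for }x\ne0,\ \no y\le\no x.
\end{equation}
(By \cite[Lemma 4.4]{sticks}, any range $\no y\le r\no x$ yields the same class.)

\begin{theorem}\label{tgc}
Assume \eqref{gc}, and put $M=\Lambda/(\Lambda-2)$ and $R=8M\delta/\rho$. Let $\bl$ be any stick, let $\by$ maximize $h(\be,\be+y)$ over $\no y\le R$, and put $\nu=N(\by)$. Then $-R\le\ip{\be,\nu}\le0$, and every stick $l$ satisfying \eqref{ts} and \eqref{near} obeys
\[
-2MR\le\ip{e-\be,\nu}\le R,\qquad|\ip{l_1-\bl_1,\nu}|\le18M^2\delta/\rho.
\]
In consequence, every $(\delta,\rho)$-sheaf lies in a flat strip of width $49M^2\delta/\rho$.
\end{theorem}

Note that no comparison between $\sigma(e,\cdot)$ and $\sigma(\be,\cdot)$ is assumed. Such a comparison is what defines the special stick of \cite{sticks}.

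\begin{proof}
Let $\eta=2\delta/\rho$, $w=e-\be$ and $g(v)=h(\be,\be+v)$. The function $g$ is convex and nonnegative, and $g(0)=0$. With $y$ as in \eqref{adj},
\[
g(w/2+y)+g(w/2-y)\ge2-\ip{e+\be,N(\be)}=g(w).
\]
Since $w/2\pm y=\frac12(w/2)+\frac14w+\frac14(\pm4y)$, the left side is at most $g(w/2)+\frac12g(w)+\frac12\sigma(\be,4\eta)$. By \eqref{gc}, $g(w/2)\le g(w)/\Lambda$. Therefore
\begin{equation}\label{gone}
g(w)\le M\sigma(\be,4\eta)\le\sigma(\be,4M\eta)=g(\by),
\end{equation}
the second inequality being due to $Mg(v)\le g(Mv)$.

Next we claim that
\begin{equation}\label{gtwo}
g\big(-w/(2M)\big)\le g(w).
\end{equation}
This is a weak but explicit form of the balance established in \cite{gamma}. Suppose that it fails, and put $G(s)=g(sw)$. Then $w\ne0$, so $H:=G(1)>0$ by strict convexity, and $G(a)=H$ for some $a\in(-1/(2M),0)$. By convexity,
\[
P:=-G'(a)(1-a)\ge H/|a|>2MH.
\]
Let $x=\be+aw$. As $\be$ lies between $x$ and $e$, we have $\no x\ge1$, so $\no{(e-x)/2}\le\no x$. The formula $h(x,\be+sw)=G(s)-G(a)-G'(a)(s-a)$ gives $h(x,e)=P$ and $h(x,(x+e)/2)\ge P/2-H$. Now \eqref{gc} yields $\Lambda(P/2-H)\le P$, that is, $P\le2MH$. This contradiction proves \eqref{gtwo}.

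We finish with the half space argument of \cite[Lemma 4.7]{sticks}. Since $\ip{\by,Dg(\by)}\ge g(\by)>0$, we have $\no\by=R$, and $Dg(\by)$ is a positive multiple of $\nu$. Hence $g(v)\le g(\by)$ implies $\ip{v,\nu}\le R$. This applies to $v=w$ and $v=-w/(2M)$, by \eqref{gone} and \eqref{gtwo}. It also applies to $v=s\be$ for all $s\ge-1$, since $g$ vanishes there. The bounds on $\ip{e-\be,\nu}$ and $\ip{\be,\nu}$ follow. By \eqref{ident},
\[
|\ip{l_1-\bl_1,\nu}|\le4\delta+2MR\le18M^2\delta/\rho.
\]
Finally, if $\bl$ belongs to a sheaf, then each point $x$ of the sheaf satisfies $|\ip{x-x_0,\nu}|\le\delta+3MR$.
\end{proof}

\section{The Problem of Two Sticks Without Geometric Convexity}\label{smain}

In this section the norm need not be differentiable or strictly convex.

\begin{theorem}\label{main}
Let $\no\cdot$ have no facet and let $0<\eps\le1/2$. Then every $(\delta,\rho)$-sheaf can be divided into at most $(45/\eps)^{2n}$ subfamilies, each of which lies in an $\eps$-strip of width $51\delta/\rho$.
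\end{theorem}

To compare this with \eqref{old}, let $l,\bl$ be any two members of one subfamily, and let $\nu$ be as in \eqref{strip}. Then
\[
|\ip{l_1-\bl_1,\nu}|\le51\delta/\rho+\eps\no{l_1-\bl_1},\qquad|\ip{\be,\nu}|\le51\delta/\rho+\eps.
\]
The width depends neither on the norm, nor on $n$, nor on $\eps$.

The idea is that each adjacent pair of directions produces two functionals which nearly norm both directions. The error is proportional to the distance between the two functionals. At the scale of that distance, however small it is, the unit ball thus behaves as if it had an edge. The sets of functionals belonging to different directions meet pairwise, and this allows all directions to be compared at a single scale.

\begin{proposition}\label{dirs}
Let $\no\cdot$ have no facet, let $0<\alpha\le1$, and let $E$ be a set of pairwise $\eta$-adjacent unit vectors. Then $E$ can be divided into at most $(9/\alpha)^{2n}$ classes, for each of which there is a $\nu$ with $\no\nu_*=1$ and
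\begin{equation}\label{class}
|\ip{e-\be,\nu}|\le18\eta+2\alpha\no{e-\be},\qquad|\ip{e,\nu}|\le6\eta+\alpha
\end{equation}
for all $e,\be$ in the class.
\end{proposition}

\begin{proof}
For each unordered pair $\{e,\be\}$ from $E$, with $e=\be$ allowed, fix $y$ as in \eqref{adj} and norming functionals $p^\pm$ of $z\pm y$. We say that $p^+$ and $p^-$ are \emph{attached} to the pair. From $2\le\ip{z+y,p^+}+\ip{z-y,p^-}$ we get
\[
\sum_\pm\big[(1-\ip{e,p^\pm})+(1-\ip{\be,p^\pm})\big]\le2\ip{y,p^+-p^-}\le2\eta\no{p^+-p^-}_*,
\]
and all four terms on the left are nonnegative. Let $\Xi(e)$ be the set of functionals attached to pairs containing $e$, and let $\theta(e)$ be its diameter in $\no\cdot_*$. Both $p^+$ and $p^-$ lie in $\Xi(e)\cap\Xi(\be)$. Hence
\begin{equation}\label{key}
0\le1-\ip{e,p}\le2\eta\min(\theta(e),\theta(\be))\quad\text{if $p$ is attached to }\{e,\be\}.
\end{equation}
Put $\theta_0=\inf_E\theta$.

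Suppose first that $\theta_0=0$. Choose $e^k\in E$ and $p^k\in\Xi(e^k)$ with $\theta(e^k)\to0$ and $p^k\to p$; then $\no p_*=1$. Given $e\in E$, the functionals attached to $\{e,e^k\}$ also converge to $p$, so \eqref{key} gives $\ip{e,p}=1$. The norm therefore equals $\ip{\cdot,p}$ on the convex cone generated by $E$. As there is no facet, $E$ does not span $\Rn$, and \eqref{class} holds on all of $E$ with a $\nu$ orthogonal to $E$.

Now let $\theta_0>0$, and fix $e^0\in E$ with $\theta(e^0)\le2\theta_0$. For each $e\in E$ choose $q(e)$ attached to $\{e,e^0\}$. Then choose $p(e)\in\Xi(e)$ with
\begin{equation}\label{far}
\no{p(e)-q(e)}_*\ge\theta(e)/3,\qquad\text{and put}\quad\xi(e):=\frac{p(e)-q(e)}{\no{p(e)-q(e)}_*}.
\end{equation}
All the $q(e)$ lie in $\Xi(e^0)$. By the usual volume comparison, this set is covered by at most $(1+24/\alpha)^n$ dual balls of radius $\alpha\theta_0/6$. Likewise, the dual unit sphere is covered by at most $(1+2/\alpha)^n$ dual balls of radius $\alpha$ centered on it. Sort the points $e$ according to a ball of the first kind containing $q(e)$ and a ball of the second kind containing $\xi(e)$. There are at most $(9/\alpha)^{2n}$ classes.

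Let $e,\be$ belong to one class, and let $\nu$ be the center of its second ball. By \eqref{key},
\begin{align*}
\ip{\be-e,p(e)-q(\be)}&\le(1-\ip{e,p(e)})+(1-\ip{\be,q(\be)})\\
&\le2\eta\theta(e)+2\eta\theta(e^0)\le6\eta\theta(e).
\end{align*}
Also $\no{q(e)-q(\be)}_*\le\alpha\theta_0/3\le\alpha\theta(e)/3$. Replacing $q(\be)$ by $q(e)$ and using \eqref{far}, we find
\[
\ip{\be-e,\xi(e)}\le18\eta+\alpha\no{e-\be}.
\]
Hence $\ip{\be-e,\nu}\le18\eta+2\alpha\no{e-\be}$. The roles of $e$ and $\be$ may be exchanged, so the first part of \eqref{class} holds. For the second, \eqref{key} gives $|\ip{e,p(e)-q(e)}|\le2\eta\theta(e)$, whence $|\ip{e,\xi(e)}|\le6\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{dirs} to the directions of the sheaf, with $\eta=2\delta/\rho$ and $\alpha=\eps/5$. Let $X$ be the union of the sticks with directions in one class, and let $x=l_a$ and $x'=\bl_b$ be points of two such sticks. By \eqref{time} and \eqref{ident},
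\[
|a-b|\le\no{x-x'},\qquad|a-t|\,\no{e-\be}\le2\no{x-x'}+4\delta.
\]
Using \eqref{ident} again, together with \eqref{class},
\begin{align*}
|\ip{x-x',\nu}|&\le4\delta+18\eta+2\alpha\big(2\no{x-x'}+4\delta\big)+6\eta+\alpha\no{x-x'}\\
&\le51\delta/\rho+\eps\no{x-x'}.
\end{align*}
The function $f(x):=\inf_{x'\in X}\big(\ip{x',\nu}+\eps\no{x-x'}\big)$ is $\eps$-Lipschitz, and the last estimate shows that $0\le\ip{x,\nu}-f(x)\le51\delta/\rho$ on $X$.
\end{proof}

\begin{corollary}\label{vol}
If $\no\cdot$ has no facet, then the closed $\delta$-neighborhood of the union of a $(\delta,\rho)$-sheaf has Lebesgue measure at most $C_n(\delta/\rho)|B_1|$, where $C_n$ depends only on $n$.
\end{corollary}

\begin{proof}
Take $\eps=1/2$. The neighborhood lies in $\bar B_3(x_0)$ and is covered by $90^{2n}$ strips \eqref{strip} of width $W=51\delta/\rho+3\delta$. Let $A$ be the part of one of them in $\bar B_3(x_0)$, and let $v$ be a unit vector with $\ip{v,\nu}=1$. Along $v$, the function $\ip{\cdot,\nu}-f$ increases at rate at least $1/2$. So the sets $A+3kWv$, for integers $0\le k\le1/(3W)$, are disjoint subsets of $\bar B_4(x_0)$. Thus $|A|\le3W4^n|B_1|$.
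\end{proof}

\begin{remark}
The hypothesis cannot be weakened. Suppose that the norm is linear on an open convex cone $\Gamma$. The sticks $[-e/2,e/2]$ with $e\in\Gamma$, $\no e=1$, form a $(\delta,1/2)$-sheaf for every $\delta$, and their union has interior points. The conclusions of Corollary \ref{vol} and Theorem \ref{main} therefore fail for this norm.
\end{remark}

\begin{remark}
The order $\delta$ in Corollary \ref{vol}, and hence in Theorem \ref{main}, is optimal among bounds independent of the norm. Take finitely many $v_i$ which are $\delta/10$-dense, for the $1$-norm, in the simplex $\{x\ge0:\ \sum x_j=1,\ x_n=0\}$. Consider the sticks with directions $v_i/\no{v_i}_p$ whose midpoints are distinct points of the $x_n$-axis within $\delta/10$ of the origin. For $p=1$, distinct sticks satisfy \eqref{ts} strictly, so they form a $(\delta,1/2)$-sheaf for the $p$-norm when $p>1$ is near $1$. Its $\delta$-neighborhood has measure at least $c_n\delta$.
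\end{remark}

\section{Flat Strips in Three Dimensions}\label{sthree}

\begin{theorem}\label{three}
Let $\no\cdot$ be a norm on $\R^3$ with no facet. Then every $(\delta,\rho)$-sheaf can be divided into at most $138$ subfamilies, each of which lies in a flat strip of width $600\delta/\rho$.
\end{theorem}

We will see that four directions in convex position always include three which are nearly linearly dependent. A lemma in the Euclidean plane turns this into a covering. Write $|\cdot|$ for the Euclidean norm, and call three distinct points \emph{$\beta$-thin} if one of them is within Euclidean distance $\beta$ of the line through the other two.

\begin{lemma}\label{lines}
Let $V$ be a subset of a closed square $Q$. Suppose that among any five points of $V$ some three are $\beta$-thin. Then $V$ lies within distance $4\beta$ of the union of at most $23$ lines meeting $Q$.
\end{lemma}

\begin{proof}
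The lines meeting $Q$ form a compact space, so we may assume that $V$ is finite, with at least two points. Call $(w_1,\dots,w_k;A)$ a \emph{stage} if the $w_i$ are distinct points of $V$, $A\subset V$, and
\begin{equation}\label{stage}
|v-w_j|\le3|w_i-w_j|,\qquad\dist(v,\text{line }w_jw_i)>4\beta
\end{equation}
whenever $j<i\le k$ and $v\in A\cup\{w_{i+1},\dots,w_k\}$. The sides of the triangle $w_jw_iv$ in \eqref{stage} have length at most $4|w_i-w_j|$, so all its altitudes exceed $\beta$. By hypothesis, then, $A$ is empty in any stage with $k=4$.

We regard $A$ as a set of points still to be covered. To start, let $w_1,w_2$ realize the diameter of $V$, and let $A$ consist of the points farther than $4\beta$ from the line $w_1w_2$. Given a stage, divide $A$ into sets $A_1,\dots,A_k$ so that, for each point of $A_r$, the point $w_r$ is nearest among $w_1,\dots,w_k$. For each nonempty $A_r$, let $w_{k+1}\in A_r$ be farthest from $w_r$. If $v\in A_r$ and $j\le k$, then
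\[
|v-w_j|\le|v-w_r|+|w_r-w_{k+1}|+|w_{k+1}-w_j|\le3|w_{k+1}-w_j|.
\]
Deleting from $A_r$ the points within $4\beta$ of one of the $k$ lines $w_jw_{k+1}$ therefore produces a stage with $k+1$ points. When all branches have ended or reached $k=4$, nothing is left uncovered, and at most $1+2\cdot2+6\cdot3=23$ lines have been used.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
Let $\eta=2\delta/\rho$. In the coordinates of an Auerbach basis, both $\no\cdot$ and $\no\cdot_*$ lie between $\no\cdot_\infty$ and $\no\cdot_1$. Divide the directions into six groups according to a coordinate of largest modulus and its sign. It is enough to find $23$ strips for the group in which $\hat e:=e/\no e_\infty$ belongs to $Q=[-1,1]^2\times\{1\}$. Let $V$ be the set of these $\hat e$, and note that $1/3\le\no e_\infty\le1$.

Let $L$ be a line in the plane of $Q$ which meets $Q$, and let $\nu$ be orthogonal to all points of $L$, with $\no\nu_*=1$. Then $|\nu_3|\le|\nu_1|+|\nu_2|$, so $1/3\le|(\nu_1,\nu_2)|\le2$. Hence, for $x$ in that plane,
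\begin{equation}\label{comp}
\tfrac13\dist(x,L)\le|\ip{x,\nu}|\le2\dist(x,L),
\end{equation}
the distance being Euclidean.

Suppose that $\hat e^1,\dots,\hat e^4\in V$ are the vertices of a convex quadrilateral. Its diagonals cross, so we may label the vertices in such a way that
\[
a_1e^1+a_2e^2=a_3e^3+a_4e^4,\qquad a_i>0,\qquad a_1+a_2\ge a_3+a_4.
\]
Let $\lambda$ be the linear function equal to $1$ at $e^1,e^2,e^3$. Then $\lambda(e^4)\ge1$, so $\no\cdot\le\lambda$ on the convex cone $\Gamma$ generated by the $e^i$. Take $z,y$ as in \eqref{adj} for the pair $e^1,e^2$. If both points $z\pm y$ were interior to $\Gamma$, we would have
\[
2\le\no{z+y}+\no{z-y}\le2\lambda(z)=2.
\]
The convex function $\no\cdot-\lambda$ would then attain its maximum over $\Gamma$, namely $0$, at an interior point. It would vanish on $\Gamma$, giving a facet.

Thus $[z-y,z+y]$ meets $\partial\Gamma$. Accordingly, some side of the quadrilateral spans a line $L$ whose $\nu$, taken nonnegative on $\Gamma$, satisfies $\ip{z,\nu}\le\eta$. This side has one of $\hat e^1,\hat e^2$ as an endpoint, say $\hat e^1$. Then $0\le\ip{e^2,\nu}\le2\eta$, and \eqref{comp} gives $\dist(\hat e^2,L)\le18\eta$.

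Any five points in the plane include three collinear points or the vertices of a convex quadrilateral (E.~Klein; see \cite{es}). Lemma \ref{lines} therefore applies with $\beta=18\eta$. By \eqref{comp}, each direction in the group satisfies $|\ip{e,\nu}|\le144\eta$ for one of $23$ vectors $\nu$. On a stick of the sheaf with this direction, $|\ip{x-x_0,\nu}|\le\delta+144\eta\le300\delta/\rho$.
\end{proof}

\begin{remark}
For $n=2$ and a norm with no facet, one flat strip suffices. If $e,\be$ are independent and $\eta$-adjacent, the argument above shows that $[z-y,z+y]$ meets the boundary of the cone they generate, say at $a\be$ with $a\ge0$. Then $|a-1|\le\eta$, so $\no{e-\be}=2\no{z-\be}\le4\eta$. The same bound is trivial when $e=\pm\be$.
\end{remark}

\section{Two Sticks and the Eikonal Equation}\label{seik}

\begin{theorem}\label{eik}
Let $\no\cdot$ be strictly convex and $C^1$ off the origin. Let $S\subset\Rn$ be closed, with $\mathcal H^1(S)=0$. Suppose that $u$ is differentiable and $\no{Du}_*=1$ at each point of $\Omega=\Rn\setminus S$. Then either $u$ is affine, or $u(x)=c\pm\no{x-x_0}$ for some $c\in\R$ and $x_0\in\Rn$.
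\end{theorem}

The straight rays below, and the plan of controlling them by two sticks estimates, come from \cite{cc}. The new ingredient is Corollary \ref{vol}. The argument for the affine case is the standard one for $S=\emptyset$. See \cite{lt} for that case, and for examples, going back to \cite{cc}, which show that the differentiability of the norm is necessary.

\begin{proof}
A Lipschitz image of $S$ has $\mathcal H^1$-measure zero. In particular, projections of $S$ on hyperplanes have no interior, so every segment has arbitrarily small translates lying in $\Omega$. By the mean value theorem, $u$ is $1$-Lipschitz on $\Omega$, and we extend it to $\Rn$ by continuity. It has no local extremum in $\Omega$.

We claim that
\begin{equation}\label{grow}
\max_{\bar B_R(x)}u=u(x)+R\quad\text{if $u$ has no local maximum in }B_R(x).
\end{equation}
Indeed, $\mu(r):=\max_{\bar B_r(x)}u$ is $1$-Lipschitz, and for $r<R$ the maximum is attained at some $y\in\partial B_r(x)$. For almost every $r$ this sphere misses $S$, and then $\mu(r+s)\ge\max_{\bar B_s(y)}u=\mu(r)+s+o(s)$ as $s\downarrow0$. So $\mu'=1$ almost everywhere.

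For $x\in\Omega$, strict convexity provides a unique unit vector $e(x)$ with $\ip{e(x),Du(x)}=1$. If $u(y')-u(y)=\no{y'-y}>0$, then $u$ increases at unit rate along $[y,y']$, and $e(\cdot)$ is the direction of this segment at each of its points in $\Omega$. By \eqref{grow}, such a segment issues from every point of $\Omega$. It can therefore be prolonged in a straight line whenever its endpoint lies in $\Omega$. Hence, for $s\ge0$,
\begin{equation}\label{ray}
u(x+se(x))=u(x)+s\quad\text{if }[x,x+se(x)]\subset\Omega.
\end{equation}

Suppose that $u$ has no local extremum at all. Fix $x\in\Omega$ and $e=e(x)$. Applying \eqref{grow} to $\pm u$ gives $u(x\pm Re)=u(x)\pm R$ for all $R>0$. Therefore
\[
R-\no{Re-v}\le u(x+v)-u(x)\le\no{Re+v}-R.
\]
Both extremes tend to $\ip{v,N(e)}$ as $R\to\infty$, so $u$ is affine.

Otherwise, after a translation, a change of sign if needed and the addition of a constant, $u$ has a local minimum $u(0)=0$. There are arbitrarily small $r>0$ such that $u\ge0$ on $B_{2r}$ and $\partial B_r\subset\Omega$. Then $u>0$ on $\partial B_r$, since a zero would be a local minimum in $\Omega$. Choose $c\notin u(S)$ with $0<c<\min_{\partial B_r}u$, and let $K=\{x\in\bar B_r:u(x)\le c\}$. This is a compact subset of $B_r$.

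For each unit vector $e$, let $x_e$ maximize $\ip{\cdot,N(e)}$ over $K$. Then $u(x_e)=c$, so $x_e\in\Omega$. A vector $v$ with $\ip{v,Du(x_e)}<0$ points into $K$, and so has $\ip{v,N(e)}\le0$. It follows that $Du(x_e)=N(e)$ and $e(x_e)=e$. Moreover, for $L>0$,
\[
\no{x_e+Le-x_{\be}}\ge\ip{x_e-x_{\be},N(e)}+L\ge L.
\]
Thus the segments $[x_e,x_e+Le]$, scaled by $1/L$, pairwise satisfy \eqref{ts}.

For an integer $L\ge2$, let $Z_L$ be the set of $e$ such that $x_e+se\in S$ for some $s\in[1/L,L-1/L]$. Cover $S$ by balls of radii $\delta_j\le1$. The segments which meet the $j$th ball at a parameter in this range become, after scaling, a $(\delta_j/L,L^{-2})$-sheaf. As $e$ runs over its directions and $0\le s\le L^{-2}$, the points $se$ lie in a translate of its closed $\delta_j/L$-neighborhood. By Corollary \ref{vol}, the set
\[
\{se:\ e\in Z_L,\ 0\le s\le L^{-2}\}
\]
has outer measure at most $C_nL|B_1|\sum\delta_j$. We can make $\sum\delta_j$ as small as we please, so this set is null.

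Consequently, the unit vectors $e$ lying in no $Z_L$ are dense in the sphere. For such an $e$ the whole ray $x_e+se$, $s\ge0$, lies in $\Omega$, and \eqref{ray} gives
\[
u(se)\ge u(x_e+se)-r\ge s-r.
\]
By continuity $u(x)\ge\no x-r$ for all $x$. Letting $r\to0$, and recalling that $u$ is $1$-Lipschitz, we conclude that $u(x)=\no x$.
\end{proof}

\section{Examples in Which Flat Strips Fail}\label{sex}

\begin{theorem}\label{cex}
Let $n\ge3$, and let $\omega:(0,1]\to(0,\infty)$ satisfy $\omega(\delta)\to0$ as $\delta\to0$. There is a strictly convex norm on $\Rn$, of class $C^\infty$ off the origin, which admits finite $(\delta_k,1/2)$-sheaves $\mathcal L_k$, $k=1,2,\dots$, with $\delta_k\to0$ and the following property.
\begin{itemize}
\item[(a)] If $n=3$, no flat strip of width $\omega(\delta_k)$ covers $\mathcal L_k$.
\item[(b)] If $n\ge4$, no $k$ flat strips of width $\omega(\delta_k)$ cover $\mathcal L_k$.
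\end{itemize}
Moreover, the norms admitting such sheaves are residual among all norms, for uniform convergence on bounded sets.
\end{theorem}

With $\omega(\delta)=\sqrt\delta$, this shows that \eqref{old} fails in every dimension $n\ge3$, however $C$, $\bl$ and $\nu$ are chosen.

We first build a polyhedral model in which any two directions span an edge. We then insert faint copies of it into facets. A seminorm is called \emph{polyhedral} if it is the maximum of finitely many functions $|\ip{\cdot,p}|$. In this section subscripts label vectors, not coordinates.

\begin{lemma}\label{model}
Let $J=n\ge3$, or let $J>n\ge4$. There are vectors $v_1,\dots,v_J$ with nonnegative integer coordinates, any $n$ of them independent, together with points $x_i$, numbers $\tau_i$ and a polyhedral seminorm $\psi$, such that
\begin{equation}\label{kink}
\psi\big(v_i+v_j+s(x_i-x_j)\big)>\psi(v_i)+\psi(v_j)+s(\tau_i-\tau_j)
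\end{equation}
for $i\ne j$ and $s>0$. If $J=n$, the $v_i$ are the standard basis.
\end{lemma}

\begin{proof}
It suffices to produce, along with $v_i,x_i,\tau_i$, numbers $c_r$ and vectors $p_{ij}$, $i\ne j$, with
\begin{equation}\label{need}
\begin{gathered}
\ip{v_r,p_{ij}}\le c_r\ \text{ for all $r$, with equality for }r=i,j,\\
\ip{x_i-x_j,p_{ij}}>\tau_i-\tau_j.
\end{gathered}
\end{equation}
Indeed, \eqref{need} is preserved if we add a vector $q$ to every $p_{ij}$, add $\ip{v_r,q}$ to $c_r$, and add $\ip{x_i,q}$ to $\tau_i$. Taking for $q$ a large multiple of $(1,\dots,1)$, we may assume that all $\ip{v_r,p_{ij}}\ge0$. Then $\psi:=\max|\ip{\cdot,p_{ij}}|$ has $\psi(v_r)=c_r$, and $\psi\ge\ip{\cdot,p_{ij}}$ gives \eqref{kink}.

If $J=n$, take the standard basis, $c_r=0$, $\tau_i=i$ and $x_i=-i(1,\dots,1)$. For $i<j$ put $p_{ij}=0$. For $i>j$ put $p_{ij}=-2v_r$ with some $r\notin\{i,j\}$. Then \eqref{need} holds.

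If $J>n\ge4$, let $v(t)=(1,t,\dots,t^{n-1})$, and take
\[
v_i=v(i),\qquad x_i=v'(i),\qquad c_i=i^4,\qquad\tau_i=4i^3.
\]
Any $n$ of the $v_i$ form an invertible Vandermonde matrix. The monic quartic
\[
P_{ij}(t)=(t-j)^2(t-i)(t-i-\tfrac12)
\]
is nonnegative at the integers and vanishes at $i$ and $j$. As $n\ge4$, we may define $p_{ij}$ by $\ip{v(t),p_{ij}}=t^4-P_{ij}(t)$. The first line of \eqref{need} follows. So does the second, since
\[
\ip{x_i-x_j,p_{ij}}-(\tau_i-\tau_j)=P_{ij}'(j)-P_{ij}'(i)=\tfrac12(i-j)^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{cex}]
We now write $\phi$ for a variable norm and $\phi_*$ for its dual. Let $\mathcal N$ be the space of norms, with uniform convergence on the Euclidean unit sphere. Let $\mathcal N^\infty$ be the space of norms smooth on that sphere, with the $C^\infty$ topology. Each is open in a closed subset (the seminorms) of a Fr\'echet space, so each is completely metrizable.

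Given $k$, put $J=3$ if $n=3$, and $J=k(n-1)+1$ if $n\ge4$. Let $\mathcal U_k$ be the set of norms $\phi$ for which there are $\delta\in(0,1/k)$ and data $(v_i,x_i,\tau_i)_{i\le J}$ with
\begin{gather}
\phi(v_i+v_j+x_i-x_j)>\phi(v_i)+\phi(v_j)+\tau_i-\tau_j\quad\text{for }i\ne j,\label{ua}\\
\phi(v_i)>\tfrac12+|\tau_i|,\qquad\phi(x_i)+|\tau_i|<\delta,\label{ub}\\
\min_{\phi_*(\nu)=1}\ \max_{i\in I}\frac{|\ip{v_i,\nu}|}{\phi(v_i)}>k\,\omega(\delta)\quad\text{for every set $I$ of $n$ indices}.\label{uc}
\end{gather}
Let $\mathcal V_k$ be the set of norms with $\phi(x+y)<\phi(x)+\phi(y)$ whenever $|x|=|y|=1$ and $|x-y|\ge1/k$. The sets $\mathcal U_k$ and $\mathcal V_k$ are open in $\mathcal N$, and a norm lying in every $\mathcal V_k$ is strictly convex.

Let us check that a norm in $\mathcal U_k$ admits the required sheaf. Put $e_i=v_i/\phi(v_i)$, and let $l^i$ be the stick with direction $e_i$ and midpoint $x_i-\tau_ie_i$. By \eqref{ub} the midpoints are within $\delta$ of the origin. We have
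\[
v_i+v_j+x_i-x_j=(l^i_1-l^j_0)+\big(\phi(v_i)-\tfrac12+\tau_i\big)e_i+\big(\phi(v_j)-\tfrac12-\tau_j\big)e_j,
\]
where both coefficients are positive. So \eqref{ua} and the triangle inequality give $\phi(l^i_1-l^j_0)>1$ for $i\ne j$, and the $l^i$ form a $(\delta,1/2)$-sheaf. Suppose that it were covered by flat strips of width $\omega(\delta)$, one if $n=3$ and $k$ if $n\ge4$. Each stick would meet one of the strips in a segment of length at least $1/k$. By the choice of $J$, one strip would serve in this way for $n$ sticks, contrary to \eqref{uc}.

Let $\mathcal P$ be the set of norms in $\mathcal N^\infty$ which have a facet. We claim that
\begin{equation}\label{dense}
\mathcal P\cap\mathcal U_k\text{ and }\mathcal P\cap\mathcal V_k\text{ are dense in $\mathcal P$ for the $C^\infty$ topology.}
\end{equation}
We will use the following smoothing. A polyhedral seminorm $\psi$ is linear on an open subcone of any given open cone $\Gamma$. Average $\psi(Ox)$ over $O\in SO(n)$ against a smooth probability density supported near the identity. The result is a seminorm $\tilde\psi$ which is smooth off the origin, as close to $\psi$ on the sphere as we wish, and still linear on an open subcone of $\Gamma$.

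Let $\phi\in\mathcal P$ equal the linear function $\lambda$ on an open convex cone $\Gamma$. By convexity, $\phi\ge\lambda$ everywhere. For any $\tilde\psi$ as above and $\gamma>0$, the norm $\phi+\gamma\tilde\psi$ belongs to $\mathcal P$, and it tends to $\phi$ in $\mathcal N^\infty$ as $\gamma\to0$. If $\psi$ and $\tilde\psi$ are close to the Euclidean norm, then $\tilde\psi\in\mathcal V_k$, and so $\phi+\gamma\tilde\psi\in\mathcal V_k$.

For $\mathcal U_k$, apply Lemma \ref{model} in the coordinates of a basis of $\phi$-unit vectors from $\Gamma$. Then $\phi(v_i)=\lambda(v_i)\ge1$. Make three choices in turn. Fix $\delta<1/k$ so small that \eqref{uc} holds for $\phi$. Fix $s>0$ so small that \eqref{ub} holds for $\phi$ and the data $(v_i,sx_i,s\lambda(x_i))$. Fix $\tilde\psi$ so close to $\psi$ that it satisfies \eqref{kink} for this $s$. Now consider the norm $\phi+\gamma\tilde\psi$ with the data
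\[
\big(v_i,\ sx_i,\ s\lambda(x_i)+\gamma s\tau_i\big).
\]
Since $\phi\ge\lambda$, with equality at the $v_i$, condition \eqref{ua} follows from \eqref{kink} for every $\gamma>0$. Conditions \eqref{ub} and \eqref{uc} persist for small $\gamma$. This proves \eqref{dense}.

By \eqref{dense} and Baire's theorem in the closure of $\mathcal P$ in $\mathcal N^\infty$, some smooth norm belongs to all the $\mathcal U_k$ and $\mathcal V_k$. This is the desired norm. Finally, smoothing polyhedral norms shows that $\mathcal P$ is dense in $\mathcal N$. Hence each $\mathcal U_k$ is open and dense in $\mathcal N$, which gives the last assertion.
\end{proof}

\begin{remark}
For $n\ge3$, the division into subfamilies in Theorem \ref{main} cannot be omitted, even though the strips there may bend. Take $J=n$ in Lemma \ref{model}, let $\lambda$ be the sum of the coordinates, and fix any $\delta$. Consider the strictly convex norm $\no\cdot_1+\gamma\psi+\gamma'|\cdot|$ with the data just displayed. If $s$, $\gamma$ and then $\gamma'$ are small, \eqref{ua} and \eqref{ub} hold. We obtain a $(\delta,1/2)$-sheaf of $n$ sticks parallel to the coordinate axes, for a norm as close to $\no\cdot_1$ as we like. Every dual unit vector $\nu$ then has $|\ip{e_i,\nu}|\ge3/4$ for some $i$. An $\eps$-strip containing this sheaf therefore has width at least $3/4-\eps\ge1/4$.
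\end{remark}

\begin{thebibliography}{9}

\bibitem{aac} G. Alberti, L. Ambrosio and P. Cannarsa, \emph{On the singularities of convex functions}, Manuscripta Math. \textbf{76} (1992), 421--435.

\bibitem{cc} L. A. Caffarelli and M. G. Crandall, \emph{Distance functions and almost global solutions of eikonal equations}, Comm. Partial Differential Equations \textbf{35} (2010), 391--414.

\bibitem{sticks} L. A. Caffarelli and M. G. Crandall, \emph{The problem of two sticks}, Expo. Math. \textbf{30} (2012), 69--95. Numbering refers to arXiv:1001.5186.

\bibitem{gamma} L. A. Caffarelli and M. G. Crandall, \emph{Relations between geometric convexity, doubling measures and property $\Gamma$}, Proc. Amer. Math. Soc. \textbf{142} (2014), 2395--2406.

\bibitem{car} L. Caravenna, \emph{A proof of Sudakov theorem with strictly convex norms}, Math. Z. \textbf{268} (2011), 371--407.

\bibitem{es} P. Erd\H os and G. Szekeres, \emph{A combinatorial problem in geometry}, Compositio Math. \textbf{2} (1935), 463--470.

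\bibitem{gale} D. Gale, \emph{Neighborly and cyclic polytopes}, Proc. Sympos. Pure Math. VII, Amer. Math. Soc., 1963, 225--232.

\bibitem{lt} T. M. L\^e and S. Tapia-Garc\'\i a, \emph{Sharp regularity results for eikonal equations in Banach spaces}, arXiv:2609.20145 (2026).

\bibitem{zaj} L. Zaj\'\i\v cek, \emph{On the differentiation of convex functions in finite and infinite dimensional spaces}, Czechoslovak Math. J. \textbf{29} (1979), 340--348.

\end{thebibliography}

\end{document}
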